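\documentclass{amsart}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\LK}{\mathfrak k}
\newcommand{\LG}{\mathfrak g}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Moment maps and the string class]{Higgs fields, moment maps and
the string class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C08, 22E67, 53D20}

\begin{abstract}
We give a short proof of the Murray--Stevenson formula for the string
class of a loop group bundle. Over each trivialising open set the Higgs
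field is a moment map for a closed two-form, and the formula is the
closedness of that form evaluated on three horizontal vectors.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we treat the Higgs field of a loop group bundle as a moment
map and so obtain an elementary proof of the formula for its string class.
Let $K$ be a compact Lie group and write $L(K)$ for the group of smooth
paths $[0,2\pi]\to K$ with equal endpoints. A principal $L(K)$ bundle
$P\to M$ need not lift to the Kac--Moody central extension of $L(K)$
\cite{PreSeg}. The obstruction is Killingback's {\em string class}
\cite{Kil}, an element of $H^3(M,\Z)$.

In \cite{MurSte} Murray and Stevenson proved that, given a connection $A$
with curvature $F$ and a twisted Higgs field $\Phi$, the three-form
$$
-\frac{1}{4\pi^2}\int_0^{2\pi}\<F,\nabla\Phi\>\,d\theta
$$
represents the string class in de Rham cohomology. They use $A$ to put a
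connection on the lifting bundle gerbe of \cite{Mur}, compute its
curvature, solve for a curving and differentiate the result. Gomi
\cite{Gom} constructs such connections and curvings for any central
extension, and Murray and Vozzo \cite{MurVoz} extend the formula to allow
rotations of the loop.

The shortest earlier proof that we know is assembled from the general
theory of Brylinski \cite{Bry}, in the form given to it by Neeb \cite{Nee}
and by Laurent-Gengoux and Wagemann \cite{LauWag}. One lifts $A$ locally to
the Kac--Moody algebra, uses $\Phi$ to take a scalar part of the lifted
curvature, and applies the Bianchi identity.

These arguments start from the connection and bring in the Higgs field
afterwards. We reverse the order. A local lift of $P$ is a circle bundle
over an open subset of $P$, and $\Phi$ alone defines a connection on it.
The curvature is an ordinary closed two-form with moment map $\Phi$. We
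need $A$ only to supply horizontal vectors: $F$ arises from the bracket of
two of them and $\nabla\Phi$ from the derivative of the moment map along a
third. Thus $A$ is never lifted, and the proof uses no gerbes, no Bianchi
identity, no Maurer--Cartan equation and no integration by parts. Once the
extension has been defined, the calculation with loops reduces to the
cancellation of one term.

The theorem is that of \cite{MurSte}, and the separate devices in our proof
also have precedents, the closest being in the work of Behrend, Xu and
Zhang \cite{BehXuZha} and of Alekseev and Meinrenken \cite{AleMei}. What we
contribute is the direct route from the \v{C}ech cocycle to the formula.
No result of these papers is assumed, and we compare them with our argument
in \ref{sec:compare}.

\section{Preliminaries}

\subsection{Differential forms}

All maps are smooth. Manifolds may be Fr\'echet, and the base $M$ is
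assumed to have smooth partitions of unity. We use Cartan's formula
$\mathcal L_\xi=d\iota_\xi+\iota_\xi d$ and, for a two-form $\omega$, the
formula
\begin{equation}
\label{eq:d}
d\omega(\xi_1,\xi_2,\xi_3)=\sum_{\text{cyclic}}
\bigl(\xi_1\,\omega(\xi_2,\xi_3)-\omega([\xi_1,\xi_2],\xi_3)\bigr).
\end{equation}
Both hold in infinite dimensions \cite[\S33]{KriMic}. A pairing of vector
valued forms includes the wedge product, so for a two-form $F$ and a
one-form $\psi$
$$
\<F,\psi\>(\xi_1,\xi_2,\xi_3)=\sum_{\text{cyclic}}
\<F(\xi_1,\xi_2),\psi(\xi_3)\>.
$$

\subsection{\v{C}ech cocycles}
\label{sec:cech}

Let $\{U_\a\}$ be an open cover of $M$ and $\delta$ its \v{C}ech
coboundary. Recall \cite[\S8]{BotTu} that a closed form represents the real
class of a \v{C}ech cocycle if the two are cohomologous for the total
differential, which is $D=\delta+(-1)^pd$ on form valued $p$-cochains.

A $U(1)$ valued cocycle $z_{\a\b\gamma}=\exp\lambda_{\a\b\gamma}$
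determines the class in $H^3(M,\Z)$ of the integer cocycle
$n=\delta\lambda/2\pi i$. Suppose that one-forms $u_{\a\b}$ and two-forms
$B_\a$ satisfy
\begin{equation}
\label{eq:cech}
\delta u=z^{-1}dz,\qquad \delta B=du.
\end{equation}
The forms $dB_\a/2\pi i$ then agree on overlaps and define a closed
three-form $H$ on $M$. It represents $n$, because
$D(B+u-\lambda)=2\pi i(H-n)$.

\section{Loop groups and their central extension}

Let $\G$ be either $L(K)$ or its subgroup $\Omega(K)=C^\infty(S^1,K)$, and
let $\LG$ be the Lie algebra of $\G$. Let $\<\ ,\ \>$ be an invariant inner
product on the Lie algebra $\LK$ of $K$. The usual normalisation gives the
long roots squared length $2$, but we shall not need this. We write
$\partial$ for $\partial/\partial\theta$, and for
$X,Y\in C^\infty([0,2\pi],\LK)$ we put
$$
\pair{X}{Y}=\frac{i}{2\pi}\int_0^{2\pi}\<X,Y\>\,d\theta.
$$
This pairing is symmetric and invariant under $\Ad(\G)$.

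The Kac--Moody extension $U(1)\to\hG\to\G$ is a circle bundle with a
connection one-form $\mu$ obeying the {\em product rule}
\begin{equation}
\label{eq:product}
(\hat g\hat h)^*\mu=\hat g^*\mu+\hat h^*\mu
-\pair{(\partial h)h^{-1}}{g^{-1}dg}.
\end{equation}
Here $\hat g$ and $\hat h$ are maps from any manifold to $\hG$, and
removing a hat always means projecting to $\G$ or $\LG$. This rule is part
of the definition of the extension in \cite[\S\S3--4]{MurSte}, where the
pairing in the last term is the one-form called $\a$. Taking $\hat g$
constant shows that $\mu$ is left invariant. We use no other property of
the extension, so $K$ may be any compact group for which it exists, and
$U(1)$ may be replaced throughout by $\C^\times$.

When $\G$ is connected one often specifies the extension by its Lie algebra
instead. For completeness we recover \eqref{eq:product} from that
description, by a standard argument (compare \cite[\S4.3]{PreSeg}). The Lie
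algebra is $\LG\oplus i\R$, the form $\mu$ is the left invariant extension
of the second projection, and with the signs of \cite{MurSte} the bracket
satisfies $\mu([\hat X,\hat Y])=\pair{\partial X}{Y}$. By left invariance,
\eqref{eq:product} amounts to
$$
\mu\bigl(\Ad(\hat h^{-1})\hat X\bigr)+\pair{(\partial h)h^{-1}}{X}
=\mu(\hat X)
$$
for all $\hat h\in\hG$ and all $\hat X$ in its Lie algebra. This is true at
$\hat h=1$. Along a left invariant vector field $\hat Y$ the two terms on
the left have derivatives $-\pair{\partial Y}{\Ad(h^{-1})X}$ and
$\pair{\Ad(h)\partial Y}{X}$. These cancel, so it is true for all $\hat h$.

\section{Local lifts and the string class}

\subsection{The obstruction cocycle}

Let $\pi\colon P\to M$ be a principal $\G$ bundle. Choose sections $s_\a$
over a good cover $\{U_\a\}$, define $g_{\a\b}$ by $s_\b=s_\a g_{\a\b}$ and
choose lifts $\hat g_{\a\b}$ with values in $\hG$. The equation
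\begin{equation}
\label{eq:z}
\hat g_{\a\b}\,\hat g_{\b\gamma}=\hat g_{\a\gamma}\,z_{\a\b\gamma}
\end{equation}
defines a $U(1)$ valued cocycle $z$, whose class in $H^3(M,\Z)$ is by
definition the string class of $P$. (Any cover on which the sections, the
lifts and logarithms of $z$ exist will serve equally well.) Our task is to
solve \eqref{eq:cech} and to find $dB_\a$.

\subsection{Higgs fields}

\begin{definition}[\cite{MurSte}]
A {\em twisted Higgs field} is a map
$\Phi\colon P\to C^\infty([0,2\pi],\LK)$ such that
\begin{equation}
\label{eq:higgs}
\Phi(pg)=\Ad(g^{-1})\Phi(p)+g^{-1}\partial g
\qquad(p\in P,\ g\in\G).
\end{equation}
\end{definition}

Fix such a $\Phi$. For maps $p\colon N\to P$ and $\hat g\colon N\to\hG$
from any manifold $N$, define a one-form on $N$ by
$$
u(p,\hat g)=\hat g^*\mu+\pair{\Phi(pg)}{g^{-1}dg}.
$$
We have $(gh)^{-1}d(gh)=\Ad(h^{-1})(g^{-1}dg)+h^{-1}dh$, and
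\eqref{eq:higgs} gives $\Ad(h)\Phi(pgh)=\Phi(pg)+(\partial h)h^{-1}$.
Therefore
$$
\pair{\Phi(pgh)}{(gh)^{-1}d(gh)}
=\pair{\Phi(pg)+(\partial h)h^{-1}}{g^{-1}dg}+\pair{\Phi(pgh)}{h^{-1}dh}.
$$
When this is added to \eqref{eq:product} the term containing $\partial h$
cancels, leaving
\begin{equation}
\label{eq:add}
u(p,\hat g\hat h)=u(p,\hat g)+u(pg,\hat h).
\end{equation}

Put $u_{\a\b}=u(s_\a,\hat g_{\a\b})$. Since $u(p,z)=z^{-1}dz$ when $z$ has
values in $U(1)$, applying \eqref{eq:add} to the two sides of \eqref{eq:z}
gives
$$
u_{\a\b}+u_{\b\gamma}=u_{\a\gamma}+z_{\a\b\gamma}^{-1}dz_{\a\b\gamma}.
$$
This is the first equation of \eqref{eq:cech}.

\subsection{The moment map}

The map $q_\a(x,\hat g)=s_\a(x)g$ makes $U_\a\times\hG$ a circle bundle
over $\pi^{-1}(U_\a)$. On $U_\a\times\hG$ consider the one-form
$$
a_\a=u(s_\a,\hat g),
$$
where $\hat g$ now denotes the projection to $\hG$. As $u(p,\hat h)=0$ for
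constant $\hat h$, equation \eqref{eq:add} shows that $a_\a$ is invariant
under right translation by $\hG$. Right translations are generated by the
left invariant vector fields $\hat X$, and on these
$$
a_\a(\hat X)=\mu(\hat X)+\pair{\Phi\circ q_\a}{X},
$$
with $\mu(\hat X)$ constant. The case $X=0$ shows that $a_\a$ is a
connection on the circle bundle. Its curvature $\omega_\a$, defined by
$q_\a^*\omega_\a=da_\a$, is a closed, $\G$ invariant two-form on
$\pi^{-1}(U_\a)$. By invariance and Cartan's formula,
$\iota_{\hat X}da_\a=-d(a_\a(\hat X))$. Writing $X_P$ for the vector field
on $P$ generated by $X\in\LG$, we conclude that
\begin{equation}
\label{eq:moment}
\iota_{X_P}\omega_\a=-\pair{d\Phi}{X}.
\end{equation}
In other words $\Phi$ is a moment map for $\omega_\a$.

Over $U_\a\cap U_\b$ the map $m(x,\hat g)=(x,\hat g_{\a\b}(x)\hat g)$
satisfies $q_\a\circ m=q_\b$, and \eqref{eq:add} gives
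$m^*a_\a=u_{\a\b}+a_\b$. Differentiating, we find
\begin{equation}
\label{eq:overlap}
\omega_\a-\omega_\b=\pi^*du_{\a\b}.
\end{equation}

\subsection{Horizontal vectors}
\label{sec:horizontal}

Now let $A$ be a connection on $P$ with curvature $F=dA+\frac12[A,A]$, and
write $\tilde\xi$ for the horizontal lift of a vector field $\xi$. Because
$\omega_\a$ is invariant,
$$
B_\a(\xi_1,\xi_2)=-\omega_\a(\tilde\xi_1,\tilde\xi_2)
$$
defines a two-form on $U_\a$. By \eqref{eq:overlap} we have
$B_\b-B_\a=du_{\a\b}$, which is the second equation of \eqref{eq:cech}. So
$dB_\a/2\pi i$ represents the string class.

To evaluate it, take local vector fields $\xi_1,\xi_2,\xi_3$ that are
constant in a chart. They commute, so $[\tilde\xi_1,\tilde\xi_2]$ is
vertical, and $A([\tilde\xi_1,\tilde\xi_2])=-F(\tilde\xi_1,\tilde\xi_2)$.
Hence \eqref{eq:moment}, applied at each point, gives
$$
\omega_\a([\tilde\xi_1,\tilde\xi_2],\tilde\xi_3)
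=\pair{F(\tilde\xi_1,\tilde\xi_2)}{d\Phi(\tilde\xi_3)},
$$
and \eqref{eq:d} becomes
\begin{equation}
\label{eq:closed}
0=d\omega_\a(\tilde\xi_1,\tilde\xi_2,\tilde\xi_3)
=-dB_\a(\xi_1,\xi_2,\xi_3)
-\pair{F}{d\Phi}(\tilde\xi_1,\tilde\xi_2,\tilde\xi_3).
\end{equation}

The one-form $\nabla\Phi=d\Phi+[A,\Phi]-\partial A$ agrees with $d\Phi$ on
horizontal vectors. Like $F$, it vanishes on vertical vectors, since
\eqref{eq:higgs} gives $d\Phi(X_P)=\partial X-[X,\Phi]$. Thus
\eqref{eq:closed} says that
$$
\pi^*dB_\a=-\pair{F}{\nabla\Phi}.
$$
Dividing by $2\pi i$ completes the proof of the following result.

\begin{theorem}[Murray--Stevenson {\cite{MurSte}}]
\label{thm:main}
Suppose that a principal $L(K)$ or $\Omega(K)$ bundle $P\to M$ is given a
connection $A$, with curvature $F$, and a twisted Higgs field $\Phi$. Put
$\nabla\Phi=d\Phi+[A,\Phi]-\partial A$. Then
\begin{equation}
\label{eq:string}
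-\frac{1}{4\pi^2}\int_0^{2\pi}\<F,\nabla\Phi\>\,d\theta
\end{equation}
descends to a closed three-form on $M$, whose de Rham class is the image of
the string class of $P$ in $H^3(M,\R)$.
\end{theorem}

\subsection{Splittings and scalar curvature}
\label{sec:compare}

The linear function $\hat X\mapsto\mu(\hat X)+\pair{\Phi(p)}{X}$ is a
{\em splitting} in the sense of Brylinski \cite{Bry}; the link between
Higgs fields and splittings was noted in \cite{Gom,MurSte}. Brylinski's
method, set out in \cite[\S3]{Gom} and in the proof of
\cite[Theorem 2]{LauWag}, shares two things with ours. One is the
criterion of \ref{sec:cech}. The other is the product rule, which is needed
there to see that $\Phi$ gives a splitting. To reach \eqref{eq:string} by
that method one then
\begin{enumerate}
\item lifts the local connection forms to the Kac--Moody algebra and takes
$u_{\a\b}$ to be their failure to match;
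\item finds how the lifted curvatures transform and applies the splitting
to them, obtaining the {\em scalar curvatures};
\item differentiates these using the Bianchi identity in the Kac--Moody
algebra;
\item identifies the covariant derivative of the splitting with
$\nabla\Phi$.
\end{enumerate}
In our proof this gauge theory for $\hG$ is replaced by Cartan's formula
for the scalar one-form $a_\a$ and the equation $d\omega_\a=0$. The two
constructions are compatible: the common kernel of $a_\a$ and $q_\a^*A$ is
the horizontal distribution of one particular lift of $A$, and $-B_\a$ is
its scalar curvature.

Up to conventions, $u$ is the pullback by $\Phi$ of the one-form that
Behrend, Xu and Zhang obtain from the Liouville form of $T^*\hG$, and
\eqref{eq:add} corresponds to the multiplicativity in
\cite[Theorem 2.1]{BehXuZha}. That an invariant connection yields a moment
map is familiar from Kostant's prequantisation \cite{Kos}, and evaluating a
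closed two-form on horizontal lifts is familiar from minimal coupling
\cite{GuiLerSte}. Alekseev and Meinrenken \cite[\S3]{AleMei} build, from a
connection and a splitting together, a global two-form with the property
\eqref{eq:moment} whose exterior derivative is the three-form. Their check
of the Jacobi identity for a lifted Lie algebroid is a close relative of
\eqref{eq:closed}. For the identification with the integral obstruction
class they refer to \cite{Bry}. Our two-forms are instead local, closed and
independent of $A$, and that identification comes from comparing them on
overlaps.

\section{Calorons}

The relation with the Pontrjagin class follows as in \cite{MurSte}, and we
include the argument in local form. Let $P$ be an $\Omega(K)$ bundle. The
caloron correspondence \cite{GarMur} assigns to it the $K$ bundle
$\tilde P\to M\times S^1$ with transition functions
$(x,\theta)\mapsto g_{\a\b}(x)(\theta)$. Choose a connection $A$ on $P$.
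Patching the local Higgs fields $s_\a g\mapsto g^{-1}\partial g$ by a
partition of unity gives a twisted Higgs field $\Phi$ with values in
$C^\infty(S^1,\LK)$.

By \eqref{eq:higgs} and the transformation law for $A$, the forms
$s_\a^*(A+\Phi\,d\theta)$ on $U_\a\times S^1$ define a connection on
$\tilde P$. Its curvature is $s_\a^*(F+\nabla\Phi\wedge d\theta)$, so its
Pontrjagin form, normalised as in \cite{MurSte}, is
$$
-\frac{1}{8\pi^2}\<F,F\>-\frac{1}{4\pi^2}\<F,\nabla\Phi\>\wedge d\theta.
$$
The integral of this over $S^1$ is \eqref{eq:string}. Theorem
\ref{thm:main} therefore gives

\begin{theorem}[\cite{MurSte}]
For an $\Omega(K)$ bundle $P\to M$, integration over the fibre of
$M\times S^1\to M$ sends the real Pontrjagin class of $\tilde P$ to the
real string class of $P$.
\end{theorem}

\section{Conclusion}

Loops entered the proof of Theorem \ref{thm:main} in two places: the
cancellation that gave \eqref{eq:add}, and the expression for the
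horizontal part of $d\Phi$. The second explains the term $-\partial A$ in
$\nabla\Phi$. Neither involves the endpoints of $[0,2\pi]$, which is why
loops with a corner and non-periodic Higgs fields need no separate
treatment. Nor did we have to check that \eqref{eq:string} descends to $M$,
that it is closed, or that its class is independent of $A$ and $\Phi$. All
three follow from \ref{sec:cech} once it is known to be the pullback of
$dB_\a/2\pi i$.

\begin{thebibliography}{99}

\bibitem{AleMei}
A. Alekseev and E. Meinrenken,
{\em The Atiyah algebroid of the path fibration over a Lie group},
Lett. Math. Phys. {\bf 90} (2009), 23--58. arXiv:0810.4402.

\bibitem{BehXuZha}
K. Behrend, P. Xu and B. Zhang,
{\em Equivariant gerbes over compact simple Lie groups},
C. R. Math. Acad. Sci. Paris {\bf 336} (2003), 251--256.
arXiv:math/0306183.

\bibitem{BotTu}
R. Bott and L. W. Tu,
{\em Differential forms in algebraic topology},
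Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{Bry}
J.-L. Brylinski,
{\em Loop spaces, characteristic classes and geometric quantization},
Progress in Mathematics 107, Birkh\"auser, 1993.

\bibitem{GarMur}
H. Garland and M. K. Murray,
{\em Kac--Moody monopoles and periodic instantons},
Comm. Math. Phys. {\bf 120} (1988), 335--351.

\bibitem{Gom}
K. Gomi,
{\em Connections and curvings on lifting bundle gerbes},
J. London Math. Soc. (2) {\bf 67} (2003), 510--526. arXiv:math/0107175.

\bibitem{GuiLerSte}
V. Guillemin, E. Lerman and S. Sternberg,
{\em Symplectic fibrations and multiplicity diagrams},
Cambridge University Press, 1996.

\bibitem{Kil}
T. P. Killingback,
{\em World-sheet anomalies and loop geometry},
Nuclear Phys. B {\bf 288} (1987), 578--588.

\bibitem{Kos}
B. Kostant,
{\em Quantization and unitary representations},
Lecture Notes in Mathematics 170, Springer, 1970, 87--208.

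\bibitem{KriMic}
A. Kriegl and P. W. Michor,
{\em The convenient setting of global analysis},
Mathematical Surveys and Monographs 53, Amer. Math. Soc., 1997.

\bibitem{LauWag}
C. Laurent-Gengoux and F. Wagemann,
{\em Obstruction classes of crossed modules of Lie algebroids and Lie
groupoids linked to existence of principal bundles},
Ann. Global Anal. Geom. {\bf 34} (2008), 21--37. arXiv:math/0611226.

\bibitem{Mur}
M. K. Murray,
{\em Bundle gerbes},
J. London Math. Soc. (2) {\bf 54} (1996), 403--416. arXiv:dg-ga/9407015.

\bibitem{MurSte}
M. K. Murray and D. Stevenson,
{\em Higgs fields, bundle gerbes and string structures},
Comm. Math. Phys. {\bf 243} (2003), 541--555. arXiv:math/0106179.

\bibitem{MurVoz}
M. K. Murray and R. F. Vozzo,
{\em Circle actions, central extensions and string structures},
Int. J. Geom. Methods Mod. Phys. {\bf 7} (2010), 1065--1092.
arXiv:1004.0779.

\bibitem{Nee}
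K.-H. Neeb,
{\em Non-abelian extensions of topological Lie algebras},
Comm. Algebra {\bf 34} (2006), 991--1041. arXiv:math/0411256.

\bibitem{PreSeg}
A. Pressley and G. Segal,
{\em Loop groups},
Oxford University Press, 1986.

\end{thebibliography}

\end{document}
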